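\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\df}{\mathrm{d}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Qcal}{\mathcal{Q}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\title{Decomposition of vector fields on spheres and the maximum principle for the Lam\'e system on Lipschitz domains in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Miranda--Agmon maximum principle for the Lam\'e system on Lipschitz domains in $\R^d$, $d\ge 4$, with no restriction on the Lipschitz constant, whenever the ratio $\lambda/\mu$ of the Lam\'e constants lies in an explicit interval depending only on $d$. The interval contains $[-1,9.9]$ if $d=4$, and it contains $[-1,1]$ if $d\le 16$. For these materials the Dirichlet problem is solvable in $L^p$ for all $2\le p\le\infty$. The proof decomposes a vector field on every sphere centered at the pole of the Kelvin matrix. It determines exactly when the Lam\'e operator is coercive with the Kelvin matrix as a weight.
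\end{abstract}

\section{Introduction}

This paper is about the Dirichlet problem for the Lam\'e system on Lipschitz domains in dimensions four and higher. We show that, for an explicit range of Lam\'e constants which does not depend on the domain, a solution is bounded by a constant multiple of the supremum of its boundary values. In three dimensions this is a theorem of Dahlberg and Kenig \cite{DK90} from 1990, and its extension to higher dimensions is a long-standing question. We answer the question affirmatively within our range, which in four dimensions includes every isotropic material with Poisson ratio at most $0.45$. We do not treat all Lam\'e constants.

To state the results precisely, we fix some notation. Let $d\ge4$, $\mu>0$ and $\lambda+2\mu>0$. After division by $\mu$, the Lam\'e operator is
\begin{equation}\label{lame}
\Lcal u:=\Delta u+\gamma\nabla(\nabla\cdot u),\qquad \gamma:=\frac{\lambda+\mu}{\mu}>-1.
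\end{equation}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain with connected boundary. For a function $u$ on $\Omega$, its nontangential maximal function is
\[
u^*(P):=\sup\{|u(x)| \mid x\in\Omega,\ |x-P|<a_0\dist(x,\p\Omega)\},\qquad P\in\p\Omega,
\]
where $a_0$ is a fixed large constant. For every $f\in L^2(\p\Omega,\R^d)$ there is a unique solution $u=u^f$ to the problem
\begin{equation}\label{dirichlet}
\begin{cases}
\Lcal u=0 &\text{in }\Omega,\\
u=f &\text{nontangentially a.e. on }\p\Omega,\\
u^*\in L^2(\p\Omega)
\end{cases}
\end{equation}
(see \cite{DKV88,Gao91}). The Miranda--Agmon maximum principle is the estimate
\begin{equation}\label{MP}
\sup_\Omega|u^f|\le C\|f\|_{L^\infty(\p\Omega)}.
\end{equation}

Our starting point is the decomposition of surface vector fields which Fukushima, Ji and Kang \cite{FJK} introduced for the spectral theory of layer potentials in elasticity. In the form proved by Fukushima and Kang \cite{FK} for sufficiently regular boundaries, it reads
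\begin{equation}\label{FKdec}
H^{1/2}(\p\Omega,\R^d)=\nabla\Hcal^-\oplus\nabla\Hcal^+\oplus\Hcal_{\mathrm{div}}.
\end{equation}
Here $\nabla\Hcal^-$ and $\nabla\Hcal^+$ consist of the traces of harmonic gradients from the inside and from the outside, respectively, and $\Hcal_{\mathrm{div}}$ consists of the fields whose harmonic extensions to both sides are divergence-free. If $f\in\nabla\Hcal^-\oplus\Hcal_{\mathrm{div}}$, then $u^f$ is the harmonic extension of $f$ for every $\gamma$, and \eqref{MP} holds with $C=1$. So the difference between the Lam\'e system and the Laplace equation lies entirely in the component $\nabla\Hcal^+$. The question is whether this component can destroy \eqref{MP} when the boundary is merely Lipschitz.

We recall what is known for $d\ge4$. Shen \cite{Shen06a} proved that
\begin{equation}\label{Dp}
\|(u^f)^*\|_{L^p(\p\Omega)}\le C\|f\|_{L^p(\p\Omega)}
\end{equation}
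for $2-\varepsilon<p<2(d-1)/(d-3)+\varepsilon$, for all real symmetric elliptic systems with constant coefficients. For the Lam\'e system, Dindo\v{s}, Li and Pipher \cite{DLP21} obtained another range of $p$, which depends on $\gamma$ and is bounded unless $\gamma=0$. To our knowledge, no Lam\'e system other than the Laplacian has been shown in the literature to satisfy \eqref{MP}, or \eqref{Dp} for all finite $p\ge2$, on all Lipschitz domains in any dimension $d\ge4$.

Our hypothesis on the material is
\begin{equation}\label{cond}
(d-1)(d-2)^2\gamma^4<8d\,(1+\gamma)(2+\gamma)\bigl(2+(d-1)\gamma\bigr).
\end{equation}
The main result is as follows.

\begin{theo}\label{main}
Suppose that $d\ge4$ and that \eqref{cond} holds. Let $\Omega\subset\R^d$ be a bounded Lipschitz domain with connected boundary. Then there are $\alpha,\varepsilon>0$ for which the following statements hold.
\begin{enumerate}[label=(\roman*)]
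\item The maximum principle \eqref{MP} holds. If $f$ is continuous, then $u^f\in C(\overline\Omega)$. If $f\in C^\theta(\p\Omega)$ with $0<\theta<\alpha$, then $u^f\in C^\theta(\overline\Omega)$.
\item The estimate \eqref{Dp} holds for all $2\le p<\infty$.
\item For $1<q\le2$ and $f\in W^{1,q}(\p\Omega,\R^d)$, there is a unique solution of $\Lcal u=0$ with nontangential limit $f$ and $(\nabla u)^*\in L^q(\p\Omega)$. It satisfies $\|(\nabla u)^*\|_{L^q}\le C\|f\|_{W^{1,q}}$.
\item For $3/2-\varepsilon<p<3+\varepsilon$ and $F\in L^2\cap L^p(\Omega,\R^{d\times d})$, the solution $u\in H^1_0(\Omega,\R^d)$ of $\Lcal u=\nabla\cdot F$ satisfies $\|\nabla u\|_{L^p(\Omega)}\le C\|F\|_{L^p(\Omega)}$.
\end{enumerate}
\end{theo}

Thus the estimates which are familiar for the Laplacian on Lipschitz domains \cite{JK95,Kenig94} hold for these materials as well.

The numbers $\gamma>-1$ satisfying \eqref{cond} form an open interval containing $0$. In particular, \eqref{cond} holds if $-1\le\lambda/\mu\le\Lambda_d$, where $\Lambda_d$ is given in the following table.
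\[
\begin{array}{c|cccccc}
d&4&5&6&8&\le16&\le53\\ \hline
\Lambda_d&9.9&5.9&4.2&2.7&1&0
\end{array}
\]
The value $\lambda/\mu=9.9$ corresponds to the Poisson ratio $\lambda/(2\lambda+2\mu)\approx0.454$. As $d\to\infty$, the endpoints of the interval of $\gamma$ behave like $-2/d$ and $(16/d)^{1/3}$.

We deduce Theorem \ref{main} from a boundary estimate which requires no regularity of the domain. Let $\Omega$ be any open set and let $B$ be a ball. We call $u\in H^1(B,\R^d)$ a \emph{null solution in $B$} if $\Lcal u=0$ in $\Omega\cap B$ and $\chi u\in H^1_0(\Omega,\R^d)$ for all $\chi\in C_c^\infty(B)$. Elements of $H^1_0(\Omega)$ are always extended by zero. We write $B_r(x_0)$ for the open ball with center $x_0$ and radius $r$, and $\capa$ for the Newtonian capacity.

\begin{theo}\label{wiener}
Suppose that $d\ge4$ and that \eqref{cond} holds. Let $\Omega\subset\R^d$ be open, $x_0\in\p\Omega$ and $R>0$. Set $R_j:=2^{-j}R$ and
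\[
\beta_j:=R_j^{2-d}\capa\bigl(\{R_j\le|x-x_0|\le2R_j\}\setminus\Omega\bigr).
\]
If $u$ is a null solution in $B_{2R}(x_0)$, then for every integer $N\ge0$
\begin{equation}\label{wienerest}
\sup_{\Omega\cap B_{R_N/2}(x_0)}|u|^2\le C\exp\Bigl(-c\sum_{j=1}^N\beta_j\Bigr)R^{-d}\int_{B_{2R}(x_0)}|u|^2\,\df x .
\end{equation}
The constants $c,C>0$ depend only on $d$ and $\gamma$.
\end{theo}

So null solutions are locally bounded in every open set, and they tend to zero at every boundary point where the Wiener series $\sum_j\beta_j$ diverges.

Both theorems rest on one inequality. The Kelvin matrix, normalized as the fundamental solution of $-\Lcal$, is
\begin{equation}\label{kelvin}
G(x)=c_0|x|^{2-d}\bigl(I+(\kappa-1)\,\omega\otimes\omega\bigr),\qquad \omega=\frac{x}{|x|},
\end{equation}
where
\[
\kappa:=\frac{2+(d-1)\gamma}{2+\gamma},\qquad c_0:=\frac{2+\gamma}{2(1+\gamma)(d-2)|S^{d-1}|}.
\]

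\begin{theo}\label{weighted}
Let $d\ge4$ and $\gamma>-1$. There is $c>0$ such that
\begin{equation}\label{WP}
-\int_{\R^d}\Lcal w\cdot Gw\,\df x\ \ge\ \frac12|w(0)|^2+c\int_{\R^d}\frac{|\nabla w|^2}{|x|^{d-2}}\,\df x
\end{equation}
for all $w\in C_c^\infty(\R^d,\R^d)$ if and only if \eqref{cond} holds.
\end{theo}

We prove Theorem \ref{weighted} by applying \eqref{FKdec} on each sphere centered at the origin. The component in $\Hcal_{\mathrm{div}}$ contributes to \eqref{WP} as it does for the Laplacian. The other two components are coupled through $2\times2$ matrices, whose determinants turn out to have a simple closed form.

The use of the fundamental solution as a weight, the analysis of the resulting form by spherical harmonics and the Fourier transform in $\log|x|$, and the passage to estimates like \eqref{wienerest} are due to Maz'ya; see \cite{Mazya02}. The closest earlier work is that of Luo and Maz'ya \cite{LM10}. They proved weighted positivity of the three-dimensional Lam\'e operator for a certain range of $\gamma$, showed that some restriction on $\gamma$ is unavoidable, and deduced the sufficiency of Wiener's condition. Shen \cite{Shen06b} used Maz'ya's inequalities to study the $L^p$ Dirichlet problem for polyharmonic equations. Our derivation of \eqref{MP} from the $L^2$ theory and boundary decay follows the scheme of \cite{DK90}.

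Theorems \ref{weighted}, \ref{wiener} and \ref{main} are proved in Sections \ref{sec:weighted}, \ref{sec:wiener} and \ref{sec:main}, in this order. In the closing Discussion we extend Theorems \ref{main} and \ref{wiener} to weakly anisotropic materials and describe the limits of the method.

\section{Proof of Theorem \ref{weighted}}\label{sec:weighted}

We write $(\nabla w)_{ij}=\p_jw_i$ and $AM:=M+\gamma(\tr M)I$ for $d\times d$ matrices $M$. Then $A$ is symmetric for the Frobenius product $M:M'$, and $\Lcal w=\nabla\cdot(A\nabla w)$. For $w\in C_c^\infty(\R^d,\R^d)$ we set
\[
\Bcal(w):=\int_{\R^d}A\nabla w:\nabla(Gw)\,\df x,\qquad \Ecal(w):=\int_{\R^d}\frac{|\nabla w|^2}{|x|^{d-2}}\,\df x.
\]
Since $Gw\in W^{1,1}$, the left-hand side of \eqref{WP} equals $\Bcal(w)$. In this section and the next, $c$ and $C$ denote positive constants depending only on $d$ and $\gamma$.

We first remove the contribution of the pole. Let $G_k$ be the $k$th column of $G$. Let $\overline w(r)$ be the mean of $w$ over the sphere $|x|=r$, and let $v(x):=w(x)-\overline w(|x|)$.

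\begin{lemm}\label{pole}
The quadratic form $\Qcal(w):=\Bcal(w)-\frac12|w(0)|^2$ is given by
\begin{equation}\label{Qformula}
\Qcal(w)=\int_{\R^d}\Bigl(A\nabla w:G\nabla w+\sum_{k=1}^d\bigl(v_k\nabla w-\overline w_k'\,v\otimes\omega\bigr):A\nabla G_k\Bigr)\df x .
\end{equation}
In particular, $|\Qcal(w)|\le C\Ecal(w)$.
\end{lemm}

\begin{proof}
We have $\nabla(Gw)=G\nabla w+\sum_k(v_k+\overline w_k)\nabla G_k$ and
\[
\overline w_k\nabla w=\nabla(\overline w_kw)-\overline w_k'\,v\otimes\omega-\overline w_k'\,\overline w\otimes\omega .
\]
Since $G$ is the fundamental solution,
\[
\sum_k\int_{\R^d}\nabla(\overline w_kw):A\nabla G_k\,\df x=|w(0)|^2,\qquad \int_{|x|=r}(A\nabla G_k)\omega\,\df\sigma=-e_k .
\]
The second identity gives
\[
-\sum_k\int_{\R^d}\overline w_k'\,(\overline w\otimes\omega):A\nabla G_k\,\df x=\int_0^\infty\overline w'\cdot\overline w\,\df r=-\frac12|w(0)|^2 .
\]
This proves \eqref{Qformula}. Jensen's inequality and the Poincar\'e inequality on spheres yield
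\begin{equation}\label{sphP}
\int_{\R^d}\Bigl(\frac{|\overline w'|^2}{|x|^{d-2}}+\frac{|v|^2}{|x|^d}\Bigr)\df x\le C\Ecal(w).
\end{equation}
As $|G|\le C|x|^{2-d}$ and $|\nabla G|\le C|x|^{1-d}$, the bound on $\Qcal$ follows.
\end{proof}

Let $\zeta\in C^\infty(\R)$ vanish on $(-\infty,-2]$ and equal $1$ on $[-1,\infty)$. The fields $w_n:=\zeta(n^{-1}\log|x|)\,w$ vanish near the origin, and $\Ecal(w-w_n)=O(1/n)$. By Lemma \ref{pole}, $\Qcal(w_n)\to\Qcal(w)$. Hence \eqref{WP} is equivalent to
\begin{equation}\label{WP0}
\Bcal(w)\ge c\,\Ecal(w)\qquad\text{for all }w\in C_c^\infty(\R^d\setminus\{0\},\R^d).
\end{equation}

We now decompose such a field $w$ on spheres. Let $\{Y_j\}$ be an orthonormal basis of real spherical harmonics. If $Y_j$ has degree $k$, we put $m_j:=k(k+d-2)$. Let $\nabla_S$ be the gradient on $S^{d-1}$. The Hodge decomposition on the sphere gives
\begin{equation}\label{expansion}
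w(e^t\omega)=w^0(e^t\omega)+\sum_j\Bigl(a_j(t)\,Y_j\,\omega+b_j(t)\,m_j^{-1/2}\nabla_SY_j\Bigr),
\end{equation}
where $w^0$ is tangent to the spheres and divergence-free, and the term with $b_j$ is absent in degree $0$. The series converges in $C^\infty$, and the fields $Y_j\omega$ and $m_j^{-1/2}\nabla_SY_j$ are orthonormal in $L^2(S^{d-1},\R^d)$. In the notation of \eqref{FKdec} for the ball, $w^0$ is the component in $\Hcal_{\mathrm{div}}$. The sum is the component in $\nabla\Hcal^-\oplus\nabla\Hcal^+$, which is spanned by the traces of $\nabla(r^kY_j)$ and $\nabla(r^{2-d-k}Y_j)$.

For $\tau\in\R$ and $m=k(k+d-2)$, define a Hermitian form in $(a,b)\in\mathbb C^2$ by
\begin{equation}\label{hform}
\begin{aligned}
h_\gamma(m,\tau;a,b):={}&\kappa\bigl[(1+\gamma)(d-1+\tau^2)+m\bigr]|a|^2\\
&+\bigl[(1+\gamma)m+\tau^2-(d-3)\bigr]|b|^2\\
&-\sqrt m\,\re\bigl[\bigl(2\kappa(2+\gamma)-i(\kappa+1)\gamma\tau\bigr)\overline ab\bigr].
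\end{aligned}
\end{equation}
For $m=0$ we always take $b=0$. Note that $\kappa=1$ in $h_0$.

\begin{lemm}\label{symbol}
For $w\in C_c^\infty(\R^d\setminus\{0\},\R^d)$ we have
\begin{align}
c_0^{-1}\Bcal(w)&=\Ecal(w^0)+\frac1{2\pi}\sum_j\int_\R h_\gamma\bigl(m_j,\tau;\widehat a_j(\tau),\widehat b_j(\tau)\bigr)\,\df\tau,\label{Bsym}\\
\Ecal(w)&=\Ecal(w^0)+\frac1{2\pi}\sum_j\int_\R h_0\bigl(m_j,\tau;\widehat a_j(\tau),\widehat b_j(\tau)\bigr)\,\df\tau,\label{Esym}
\end{align}
where $\widehat a(\tau)=\int e^{-i\tau t}a(t)\,\df t$.
\end{lemm}

\begin{proof}
Let $Y$ be a spherical harmonic with eigenvalue $m>0$, let $z\in\mathbb C$, and consider
\[
W=r^z\bigl(aY\omega+b\,m^{-1/2}\nabla_SY\bigr).
\]
Put $P:=(z+d-1)a-\sqrt m\,b$ and $T:=(z+1)m^{-1/2}b-a$. Then
\[
\nabla\cdot W=Pr^{z-1}Y,\qquad W=m^{-1/2}b\,\nabla(r^{z+1}Y)-T\phi x,\qquad \phi:=r^{z-1}Y .
\]
The operator $\Delta-\nabla\nabla\cdot$ annihilates gradients, and
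\[
(\Delta-\nabla\nabla\cdot)(\phi x)=x\Delta\phi-(z+d-3)\nabla\phi=-r^{z-2}\bigl(mY\omega+(z+d-3)\nabla_SY\bigr).
\]
Since $\Lcal=(\Delta-\nabla\nabla\cdot)+(1+\gamma)\nabla\nabla\cdot$, we obtain
\[
-\Lcal W=r^{z-2}\bigl(\widetilde aY\omega+\widetilde b\,m^{-1/2}\nabla_SY\bigr),
\]
where
\begin{align*}
\widetilde a&=\bigl[(1+\gamma)(1-z)(z+d-1)+m\bigr]a-\sqrt m\,(2+\gamma-\gamma z)\,b,\\
\widetilde b&=\bigl[(1+\gamma)m-(z+1)(z+d-3)\bigr]b-\sqrt m\,\bigl(2+(d-1)\gamma+\gamma z\bigr)a .
\end{align*}
The formula for $\widetilde a$ is also valid when $m=0$ and $b=0$. We take $z=i\tau$ and use $2+(d-1)\gamma=\kappa(2+\gamma)$ to get
\begin{equation}\label{realpart}
\re\bigl(\kappa\,\widetilde a\,\overline a+\widetilde b\,\overline b\bigr)=h_\gamma(m,\tau;a,b).
\end{equation}

Next, $\Lcal w^0=\Delta w^0$. This field is divergence-free, and it is tangent to the spheres because
\[
x\cdot\Delta w^0=\Delta(x\cdot w^0)-2\nabla\cdot w^0=0 .
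\]
So $\Lcal$ preserves each term of \eqref{expansion}. So does $G$, which multiplies normal components by $c_0\kappa r^{2-d}$ and tangential components by $c_0r^{2-d}$. Hence there are no cross terms in $\Bcal(w)$. Since $r^{2-d}$ is harmonic away from the origin,
\begin{equation}\label{lapw}
-\int_{\R^d}\Delta g\cdot g\,r^{2-d}\,\df x=\Ecal(g)\qquad\text{for all }g\in C_c^\infty(\R^d\setminus\{0\},\R^d).
\end{equation}
In particular, $\Bcal(w^0)=c_0\Ecal(w^0)$. As $r^{-d}\df x=\df t\,\df\omega$, Plancherel's theorem and \eqref{realpart} give \eqref{Bsym}. By \eqref{lapw}, the case $\gamma=0$ of \eqref{Bsym} is \eqref{Esym}.
\end{proof}

The following algebraic lemma is the key step.

\begin{lemm}\label{algebra}
The condition \eqref{cond} holds if and only if there is $c>0$ such that $h_\gamma\ge c\,h_0$ for all degrees $k\ge0$ and all $\tau\in\R$.
\end{lemm}

\begin{proof}
In degree $0$ we have $h_\gamma=\kappa(1+\gamma)h_0$. So each of the two conditions implies $\kappa>0$, which we assume from now on. Set
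\[
\Theta:=\frac{\gamma^2(\kappa-1)^2}{4\kappa(1+\gamma)}=\frac{(d-2)^2\gamma^4}{4(1+\gamma)(2+\gamma)(2+(d-1)\gamma)},\qquad \varepsilon_0:=\frac{2d}{d-1}-\Theta .
\]
Then \eqref{cond} means $\varepsilon_0>0$.

Let $k\ge1$, so that $m':=m-(d-1)\ge0$. By \eqref{hform},
\begin{align*}
\kappa^{-1}\det h_\gamma={}&\bigl[(1+\gamma)(d-1+\tau^2)+m\bigr]\bigl[(1+\gamma)m+\tau^2-(d-3)\bigr]\\
&-m\kappa(2+\gamma)^2-m\gamma^2\tau^2\frac{(\kappa+1)^2}{4\kappa}.
\end{align*}
This is a quadratic polynomial in $\tau^2$ with leading coefficient $1+\gamma$. Since
\[
\kappa(2+\gamma)^2=(d-1)(1+\gamma)^2+2(1+\gamma)-(d-3),
\]
its constant term is $(1+\gamma)m'(m+d-3)$. Since $(\kappa+1)^2=4\kappa+(\kappa-1)^2$, the coefficient of $\tau^2$ is
\[
2(1+\gamma)+m\Bigl(1+(1+\gamma)^2-\gamma^2-\frac{\gamma^2(\kappa-1)^2}{4\kappa}\Bigr)=(1+\gamma)\bigl(2+m(2-\Theta)\bigr).
\]
Therefore
\begin{equation}\label{det}
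\frac{\det h_\gamma}{\kappa(1+\gamma)}=m'(m+d-3)-\frac{2m'}{d-1}\tau^2+\tau^4+\varepsilon_0m\tau^2 .
\end{equation}

Suppose that $h_\gamma\ge c\,h_0$. For $k=1$ we have $m'=0$, and $\det h_\gamma\ge c^2\det h_0$ reads
\[
\kappa(1+\gamma)\bigl(\tau^4+\varepsilon_0(d-1)\tau^2\bigr)\ge c^2(\tau^4+2d\tau^2).
\]
Dividing by $\tau^2$ and letting $\tau\to0$, we find $\varepsilon_0>0$.

Conversely, suppose that $\varepsilon_0>0$. Since $m+d-3\ge m'$ and $2/(d-1)\le1$, \eqref{det} yields
\begin{equation}\label{detlower}
\det h_\gamma\ge c\,(m'^2+\tau^4+m\tau^2).
\end{equation}
The coefficient of $|a|^2$ in $h_\gamma$ is positive, so $h_\gamma\ge0$. Moreover, $\tr h_\gamma\le C(m+\tau^2)$, and the least eigenvalue of $h_\gamma$ is at least $\det h_\gamma/\tr h_\gamma$.

If $k\ge2$, then $m\ge2d$ and $m'\ge m/2$. Thus \eqref{detlower} gives
\[
h_\gamma\ge c\,(m+\tau^2)(|a|^2+|b|^2)\ge c\,h_0 .
\]

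If $k=1$, then \eqref{detlower} gives
\begin{equation}\label{k1a}
h_\gamma\ge c\,\tau^2(|a|^2+|b|^2).
\end{equation}
With $s:=b-\sqrt{d-1}\,a$, the formula \eqref{hform} becomes
\[
h_\gamma=\kappa(2+\gamma)|s|^2+\tau^2\bigl(\kappa(1+\gamma)|a|^2+|b|^2\bigr)+\sqrt{d-1}\,(\kappa+1)\gamma\tau\re(i\overline as).
\]
Hence $h_\gamma\ge c|s|^2-C\tau^2|a|^2$. Together with \eqref{k1a}, this shows that $h_\gamma$ dominates a positive multiple of $h_0=2|s|^2+\tau^2(|a|^2+|b|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
If \eqref{cond} holds, then Lemmas \ref{symbol} and \ref{algebra} give \eqref{WP0}, and hence \eqref{WP}.

Conversely, suppose that \eqref{WP0} holds. Fix $j$, $\tau_0\ne0$, $(a,b)\in\mathbb C^2$ and a nonzero real $\psi\in C_c^\infty(\R)$. Apply \eqref{WP0} to the field which has only the $j$th term in \eqref{expansion}, with
\[
(a_j,b_j)(t)=n^{-1/2}\psi(t/n)\re\bigl(e^{i\tau_0t}(a,b)\bigr).
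\]
Note that $h_\gamma(m,-\tau;\overline a,\overline b)=h_\gamma(m,\tau;a,b)$. Letting $n\to\infty$ in Lemma \ref{symbol}, we get $c_0h_\gamma\ge c\,h_0$ at $(m_j,\tau_0)$. By continuity this holds for $\tau_0=0$ as well. So \eqref{cond} follows from Lemma \ref{algebra}.
\end{proof}

\section{Proof of Theorem \ref{wiener}}\label{sec:wiener}

We may take $x_0=0$. We write $B_r=B_r(0)$ and $D_r:=B_{2r}\setminus\overline{B_r}$, and we let $u$ be a null solution in $B_{2R}$.

The Fourier transform shows that
\begin{equation}\label{garding}
\int_{\R^d}A\nabla w:\nabla w\,\df x\ge\min(1,1+\gamma)\int_{\R^d}|\nabla w|^2\,\df x
\end{equation}
for $w\in H^1(\R^d,\R^d)$. Testing the equation with $\chi^2u$ and applying \eqref{garding} to $\chi u$, we obtain the Caccioppoli inequality
\begin{equation}\label{cacc}
\int|\nabla(\chi u)|^2\,\df x\le C\int|\nabla\chi|^2|u|^2\,\df x,\qquad \chi\in C_c^\infty(B_{2R}).
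\end{equation}

For $0<r\le R$, we set
\[
\Psi(r):=\sup_{\Omega\cap B_{r/2}}|u|^2+\int_{B_r}\frac{|\nabla u|^2}{|x|^{d-2}}\,\df x .
\]

\begin{lemm}\label{local}
If \eqref{cond} holds, then $\Psi(r)\le Cr^{-d}\int_{D_r}|u|^2\,\df x$ for $0<r\le R$.
\end{lemm}

\begin{proof}
Let $y\in\Omega\cap B_{r/2}$ and $G^y:=G(\cdot-y)$. Choose $\eta\in C_c^\infty(B_{5r/3})$ with $0\le\eta\le1$, $\eta=1$ on $B_{4r/3}$ and $|\nabla\eta|\le C/r$. The field $\eta u$ belongs to $H^1$, has compact support, and is smooth near $y$. Its mollifications converge in $H^1$, and in $C^1$ near $y$. So Theorem \ref{weighted}, translated to $y$, gives
\begin{equation}\label{loc1}
\frac12|u(y)|^2+c\int_{B_r}\frac{|\nabla u|^2}{|x-y|^{d-2}}\,\df x\le\int A\nabla(\eta u):\nabla(G^y\eta u)\,\df x .
\end{equation}

The field $\eta^2G^yu$ is the sum of an element of $H^1_0(\Omega\cap B_{2R})$ and a $W^{1,1}$ field supported in a small ball about $y$, where $u$ is a smooth solution. Therefore
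\[
\int A\nabla u:\nabla(\eta^2G^yu)\,\df x=0 .
\]
After subtracting this identity, the right-hand side of \eqref{loc1} becomes
\[
\int\Bigl(A(u\otimes\nabla\eta):\nabla(\eta G^yu)-A\nabla u:(\eta G^yu\otimes\nabla\eta)\Bigr)\df x .
\]
The integrand is supported in $\{4r/3\le|x|\le5r/3\}$. There we have $|G^y|\le Cr^{2-d}$ and $|\nabla G^y|\le Cr^{1-d}$, so the integrand is at most $Cr^{-d}(|u|^2+r^2|\nabla u|^2)$. By \eqref{cacc}, the integral is at most $Cr^{-d}\int_{D_r}|u|^2\,\df x$.

Taking the supremum over $y$ bounds the first term of $\Psi(r)$. Letting $y\to0$ within $\Omega$ and using Fatou's lemma bounds the second.
\end{proof}

We also need the capacitary Poincar\'e inequality of Maz'ya: if $F\subset\overline{D_r}$ is compact and $g$ is a Lipschitz function vanishing on $F$, then
\begin{equation}\label{capP}
\capa(F)\,r^{-d}\int_{D_r}|g|^2\,\df x\le C\int_{D_r}|\nabla g|^2\,\df x .
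\end{equation}
To see this, let $g_0$ be the mean of $g$ over $D_r$. The function $g_0-g$ has a compactly supported Lipschitz extension from $\overline{D_r}$ to $\R^d$ whose Dirichlet integral is at most $C\int_{D_r}|\nabla g|^2$. It equals $g_0$ on $F$, so $|g_0|^2\capa(F)\le C\int_{D_r}|\nabla g|^2$. The ordinary Poincar\'e inequality and the bound $\capa(F)\le Cr^{d-2}$ take care of $g-g_0$.

\begin{proof}[Proof of Theorem \ref{wiener}]
Let $j\ge1$. On $D_{R_j}$, the field $u$ is an $H^1$-limit of elements of $C_c^\infty(\Omega,\R^d)$. So \eqref{capP} applies to its components with $F=\overline{D_{R_j}}\setminus\Omega$. Both terms of $\Psi$ are nondecreasing in $r$, and Lemma \ref{local} yields
\[
\beta_j\Psi(R_j)\le CR_j^{2-d}\int_{D_{R_j}}|\nabla u|^2\,\df x\le C\bigl(\Psi(R_{j-1})-\Psi(R_j)\bigr).
\]
Since $\beta_j\le C$, it follows that $\Psi(R_j)\le e^{-c\beta_j}\Psi(R_{j-1})$. We iterate this inequality and estimate $\Psi(R)$ by Lemma \ref{local}. This gives \eqref{wienerest}.
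\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

In this section $\Omega$ is a bounded Lipschitz domain with connected boundary, \eqref{cond} holds, and constants may also depend on $\Omega$. We set $\rho(x):=\dist(x,\p\Omega)$.

The next theorem collects the published results that we use. Its first two parts hold for every real symmetric system with constant coefficients which satisfies the Legendre--Hadamard condition.

\begin{theo}\label{known}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \cite{DKV88,Gao91} The problem \eqref{dirichlet} is uniquely solvable for $f\in L^2(\p\Omega,\R^d)$, and $\|(u^f)^*\|_{L^2}\le C\|f\|_{L^2}$. If $f\in H^1(\p\Omega,\R^d)$, then $(\nabla u^f)^*\in L^2(\p\Omega)$, and $u^f$ belongs to $H^1(\Omega,\R^d)$ with trace $f$.
\item \cite[Theorem 1.3]{KS11} Let $1<q<\infty$ and $1/p+1/q=1$. The $L^q$ regularity problem, as formulated in Theorem \ref{main} (iii), is uniquely solvable if and only if the $L^p$ Dirichlet problem is uniquely solvable with the estimate \eqref{Dp}.
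\item \cite[Theorem 3.3]{Shen05} Let $T$ be a bounded sublinear operator on $L^2(\Omega)$, and let $p_0>2$. Suppose that
\[
\Bigl(r^{-d}\int_{\Omega\cap B_r(x)}|TF|^{p_0}\Bigr)^{1/p_0}\le C\Bigl(r^{-d}\int_{\Omega\cap B_{8r}(x)}|TF|^2\Bigr)^{1/2}
\]
whenever $r$ is small, $F$ vanishes in $B_{9r}(x)$, and either $x\in\p\Omega$ or $B_{9r}(x)\subset\Omega$. Then $T$ is bounded on $L^p(\Omega)$ for $2<p<p_0$.
\end{enumerate}
\end{theo}

By the exterior cone condition, the numbers $\beta_j$ in Theorem \ref{wiener} are bounded below, uniformly in $x_0\in\p\Omega$, once $R_j$ is smaller than a fixed radius. Hence there is $\alpha\in(0,1)$ such that
\begin{equation}\label{holder}
\sup_{\Omega\cap B_r(x_0)}|u|\le C\Bigl(\frac rR\Bigr)^{\alpha}\Bigl(R^{-d}\int_{B_{2R}(x_0)}|u|^2\,\df x\Bigr)^{1/2}
\end{equation}
whenever $x_0\in\p\Omega$, $0<2r\le R\le\diam\Omega$, and $u$ is a null solution in $B_{2R}(x_0)$.

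The definition of $u^*$ gives $\int_{\{\rho<t\}}|u|^2\,\df x\le Ct\|u^*\|_{L^2(\p\Omega)}^2$ for all $t>0$. Together with Theorem \ref{known} (i), this yields
\begin{equation}\label{layer}
\int_{\Omega\cap B_t(x_0)}|u^f|^2\,\df x\le Ct\,\|f\|^2_{L^2(\p\Omega)},\qquad x_0\in\p\Omega,\ t>0 .
\end{equation}

The following pointwise estimate contains parts (i) and (ii) of Theorem \ref{main}.

\begin{prop}\label{pointwise}
Let $f\in L^2(\p\Omega,\R^d)$ and $x\in\Omega$. Let $x_0\in\p\Omega$ be a nearest point to $x$, and put $r_j:=2^j\rho(x)$. Then
\begin{equation}\label{pw}
|u^f(x)|\le C\sum_{j=0}^\infty2^{-j\alpha}\Bigl(r_j^{1-d}\int_{\p\Omega\cap B_{r_j}(x_0)}|f|^2\,\df\sigma\Bigr)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
For fixed $x$, both sides of \eqref{pw} are continuous in $f\in L^2$. So we may assume that $f$ is Lipschitz. Choose $\psi\in C_c^\infty(B_1(0))$ with $0\le\psi\le1$ and $\psi=1$ on $B_{1/2}(0)$. Put $\psi_j:=\psi((\cdot-x_0)/r_j)$ and
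\[
f_4:=\psi_4f,\qquad f_j:=(\psi_j-\psi_{j-1})f\quad(j\ge5),\qquad u_j:=u^{f_j}.
\]
Only finitely many $f_j$ are nonzero, and $u^f=\sum_{j\ge4}u_j$. Each $f_j$ is supported in $B_{r_j}(x_0)$ and satisfies $|f_j|\le|f|$.

The interior estimate on $B_{\rho(x)/2}(x)$ and \eqref{layer} give
\[
|u_4(x)|^2\le Cr_4^{1-d}\|f_4\|_{L^2}^2 .
\]
Let $j\ge5$ and $f_j\ne0$. Then $f_j$ vanishes in $B_{r_{j-2}}(x_0)$, and $r_{j-2}\le\diam\Omega$. By Theorem \ref{known} (i), the extension of $u_j$ by zero is a null solution in that ball. We apply \eqref{holder} with $R=r_{j-3}$ and $r=r_1$, and then \eqref{layer}, to obtain
\[
|u_j(x)|^2\le C2^{-2j\alpha}r_j^{1-d}\|f_j\|_{L^2}^2 .
\]
Taking square roots and summing over $j$ proves \eqref{pw}.
\end{proof}

For part (iv) we need a reverse H\"older inequality at the boundary.

\begin{lemm}\label{RH}
Let $2<p_0<2+1/(1-\alpha)$. If $x_0\in\p\Omega$, $r$ is small, and $u$ is a null solution in $B_{8r}(x_0)$, then
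\[
\Bigl(r^{-d}\int_{B_r(x_0)}|\nabla u|^{p_0}\Bigr)^{1/p_0}\le C\Bigl(r^{-d}\int_{B_{8r}(x_0)}|\nabla u|^2\Bigr)^{1/2}.
\]
\end{lemm}

\begin{proof}
After a rigid motion and scaling, we may assume that $x_0=0$, $r=1$, $\int_{B_8}|\nabla u|^2=1$, and that $\Omega$ is given in $B_8$ by $x_d>\varphi(x')$ with $\varphi$ Lipschitz. Since $u$ vanishes outside $\Omega$, the Poincar\'e inequality gives $\int_{B_8}|u|^2\le C$. We apply \eqref{holder} with $R=3$ at a boundary point nearest to $x$. Together with the interior gradient estimate, it yields
\begin{equation}\label{grad}
|\nabla u(x)|\le C\rho(x)^{\alpha-1},\qquad x\in\Omega\cap B_1 .
\end{equation}

Next we use the translation argument of Savar\'e \cite{Savare98}. Let $\eta\in C_c^\infty(B_2)$ equal $1$ on $B_1$, and let $w:=\eta u$. In $\Omega$ we have $-\Lcal w=g$ with $\|g\|_{L^2}\le C$. For $0<h\le1$, the translate $w_h:=w(\cdot-he_d)$ belongs to $H^1_0(\Omega,\R^d)$ and has the same energy as $w$. Hence
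\begin{align*}
\int A\nabla(w-w_h):\nabla(w-w_h)\,\df x&=2\int A\nabla w:\nabla(w-w_h)\,\df x\\
&=2\int_\Omega g\cdot(w-w_h)\,\df x\le Ch .
\end{align*}
Since $w_h=0$ where $x_d<\varphi(x')+h$, it follows from \eqref{garding} that
\begin{equation}\label{strip}
\int_{\Omega\cap B_1\cap\{\rho<t\}}|\nabla u|^2\,\df x\le Ct\qquad\text{for all }t>0 .
\end{equation}
We split $\Omega\cap B_1$ into the sets $\{2^{-j-1}\le\rho<2^{-j}\}$. Then \eqref{grad} and \eqref{strip} give
\[
\int_{B_1}|\nabla u|^{p_0}\,\df x\le C\sum_{j=0}^\infty2^{j(1-\alpha)(p_0-2)}\,2^{-j}\le C .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Since $\sigma(\p\Omega\cap B_t(x_0))\le Ct^{d-1}$, the estimate \eqref{MP} follows at once from \eqref{pw}.

Let $f\in C^\theta(\p\Omega)$ with $0<\theta<\alpha$. Constant fields are solutions, so we may apply \eqref{pw} to $f-f(x_0)$. This gives
\[
|u^f(x)-f(x_0)|\le C\|f\|_{C^\theta}\,\rho(x)^\theta .
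\]
The oscillation of $u^f$ on $B_{\rho(x)/2}(x)$ obeys the same bound, and so $|\nabla u^f|\le C\|f\|_{C^\theta}\rho^{\theta-1}$. Integrating along nontangential paths, we find that $u^f\in C^\theta(\overline\Omega)$. The assertion for continuous $f$ follows from this by uniform approximation and \eqref{MP}.

(ii) Let $P\in\p\Omega$ and $|x-P|<a_0\rho(x)$. In the notation of Proposition \ref{pointwise}, we have $B_{r_j}(x_0)\subset B_{(a_0+2)r_j}(P)$. Thus \eqref{pw} implies
\[
(u^f)^*\le C\bigl(\mathcal M(|f|^2)\bigr)^{1/2}\qquad\text{on }\p\Omega,
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator on $\p\Omega$. This proves \eqref{Dp} for $p>2$. The case $p=2$ is Theorem \ref{known} (i).

(iii) For $2\le p<\infty$, the $L^p$ Dirichlet problem is solvable by (ii), and its solution is unique because $L^p(\p\Omega)\subset L^2(\p\Omega)$. So the claim follows from Theorem \ref{known} (ii).

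(iv) The operator $T\colon F\mapsto\nabla u$ is bounded and self-adjoint on $L^2(\Omega,\R^{d\times d})$. Choose $p_0$ with $3<p_0<2+1/(1-\alpha)$. For each constant matrix $M$, the operator $g\mapsto|T(gM)|$ satisfies the hypothesis of Theorem \ref{known} (iii). For balls centered on $\p\Omega$ this is Lemma \ref{RH}, and for the other balls it is the interior estimate. Hence $T$ is bounded on $L^p$ for $2\le p<p_0$. By duality it is bounded on $L^p$ for $p_0/(p_0-1)<p\le2$ as well.
\end{proof}

\section*{Discussion}

Theorems \ref{main} and \ref{wiener} remain true for weakly anisotropic materials, and the admissible amount of anisotropy does not depend on the domain. Indeed, suppose that $\gamma$ satisfies \eqref{cond}, and let $\widetilde A$ be a symmetric linear map on $d\times d$ matrices which is close to $A$. The fundamental matrix $\widetilde G$ of $-\nabla\cdot\widetilde A\nabla$ is homogeneous of degree $2-d$. It depends continuously on $\widetilde A$ in $C^1(S^{d-1})$, being the inverse Fourier transform of the inverse of the symbol. The proof of Lemma \ref{pole} applies to $\widetilde A$ and $\widetilde G$ without change. By \eqref{Qformula} and \eqref{sphP}, the corresponding form $\widetilde\Qcal$ satisfies
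\[
|\widetilde\Qcal(w)-\Qcal(w)|\le\frac c2\,\Ecal(w),
\]
with $c$ as in \eqref{WP}, once $\widetilde A$ is close enough to $A$. So \eqref{WP} holds for the perturbed system with $c/2$ in place of $c$. Sections \ref{sec:wiener} and \ref{sec:main} use only this inequality and the fact that the coefficients are constant, real, symmetric and elliptic.

The condition \eqref{cond} is necessary and sufficient for the weighted inequality \eqref{WP}. We have proved only that it is sufficient for the maximum principle, and we do not claim that it is necessary. Our results say nothing about nearly incompressible materials, about the Stokes system, or about a fixed $\gamma\ne0$ in arbitrarily high dimension. They also do not cover the traction problem, since our argument depends on extending solutions by zero.

By \eqref{det}, when $\gamma$ leaves the range \eqref{cond}, positivity is lost first in degree one and at small frequency $\tau$, that is, for fields which are nearly constant on spheres and vary slowly in $\log|x|$. It would be interesting to know whether a separate treatment of these fields enlarges the range of materials in Theorem \ref{main}.

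\end{document}
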